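\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
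\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\len}{length}

\title[Least multiplicities of global nilpotent cones]{Reduced components and least multiplicities of global nilpotent cones on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $C$ be a smooth curve of genus $g\ge2$ on a smooth surface $S$. We study the global nilpotent cone of stable sheaves with Fitting support $rC$ and Euler characteristic $\chi$. Put $\sigma=C^2-g+1$, and let $n$ be the residue of $\chi+\binom r2C^2$ modulo $r$. With no hypothesis on $S$ or on $\gcd(r,\chi)$, we prove:

(1) the cone is nowhere reduced if and only if $n\ne0$ and either $\sigma>0$, or $N_{C/S}$ is a theta characteristic, $r$ is even and $\chi+h^0(N_{C/S})$ is odd;

(2) if $\sigma>0$, every multiplicity is at least $\min\{\binom rn,\,1+(r^2-1)\sigma\}$, and this bound is optimal for all $r,n,\sigma$;

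(3) if $\sigma\ge\sqrt{g-1}$, for instance on a Calabi-Yau or del Pezzo surface, the least multiplicity is $\binom rn$ and exactly one component attains it.

The main tool is an estimate for tangent spaces which characterizes the reduced components of every fiber of the support map.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{The global nilpotent cone}
Let $S$ be a polarized smooth quasiprojective surface over $\CC$. Write $M=M_S(\beta,\chi)$ for the moduli scheme of stable one-dimensional sheaves with proper support of class $\beta$ and Euler characteristic $\chi$. Taking Fitting supports defines a morphism
\[h:M\to|\beta|\]
to the Hilbert scheme of curves. The multiplicity $\mult(Z)$ of an irreducible component $Z$ of a fiber is the length of the local ring of the fiber at the generic point of $Z$. We call $Z$ \emph{reduced} if $\mult(Z)=1$. A fiber with no reduced component is \emph{nowhere reduced}.

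Let $C\subset S$ be a smooth connected projective curve of genus $g\ge2$ with normal bundle $N$, and let $r\ge2$. The fiber $h^{-1}(rC)$ is the \emph{global nilpotent cone}. For the zero-section of $S=\Tot_N$, it parameterizes stable nilpotent $N$-twisted Higgs bundles \cite{BNR}.

Bai and Fang \cite[Theorem 1.1]{BF} proved that this fiber is nowhere reduced on K3, abelian and del Pezzo surfaces, and on $\Tot_N$ when $N=K_C$ or $\deg N>2g-2$. They assume that $\gcd(r,\chi)=1$ and that $C^2$ is even if $r=2$, with a further primitivity or coprimality condition for the projective surfaces. In all these cases $M$ is smooth and $h$ is flat. Both properties can fail on other surfaces.

We decide the question on every surface. The answer involves the integers
\[\sigma=C^2-g+1=\tfrac12(C^2-K_S\cdot C),\qquad n\equiv\chi+\binom r2C^2\pmod r,\quad 0\le n<r.\]

\begin{theorem}\label{intro:main}
For arbitrary $S,C,r,\chi$ as above, $h^{-1}(rC)$ is nowhere reduced if and only if $n\neq0$ and one of the following holds:
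\begin{enumerate}
\item[(P)] $\sigma>0$, that is, $C^2>K_S\cdot C$;
\item[(T)] $N^{\otimes2}\cong K_C$, the integer $r$ is even, and $\chi+h^0(N)$ is odd.
\end{enumerate}
\end{theorem}

\begin{remark}
The cases treated in \cite{BF} have $\sigma\ge g-1$. Moreover, $n=0$ is compatible with $\gcd(r,\chi)=1$ only if $r=2$ and $C^2$ is odd. So \Cref{intro:main} contains their nowhere-reducedness theorem. Condition (P) holds for curves in a sufficiently large multiple of an ample class on any projective surface, including those of general type.
\end{remark}

\subsection{The least multiplicity}
Nowhere-reducedness says that all multiplicities are at least $2$. Under (P), we find the optimal bound. Call a component a \emph{bundle component} if its general member is an $\cO_C$-module. For smooth $C$, the only candidate is the moduli space of stable bundles of rank $r$.

\begin{theorem}\label{intro:mult}
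Suppose $\sigma>0$. Here $C$ may be any integral projective curve of arithmetic genus $g\ge2$.
\begin{enumerate}
\item Among the components of $h^{-1}(rC)$ that are not bundle components, the least multiplicity is $\binom rn$, and exactly one component attains it.
\item A bundle component has multiplicity at least $1+(r^2-1)\sigma$. If $\sigma^2\ge g-1$, its multiplicity also exceeds $\binom rn$.
\end{enumerate}
In particular, every component $Z$ satisfies
\begin{equation}\label{eq:bound}
\mult(Z)\ge\min\left\{\binom rn,\ 1+(r^2-1)\sigma\right\}.
\end{equation}
\end{theorem}

Thus the least multiplicity is exactly $\binom rn$ in all the cases of \cite{BF}. One might expect this whenever $\sigma>0$. That is false, and both terms in \eqref{eq:bound} are needed.

\begin{theorem}\label{intro:sharp}
Fix $r\ge2$, $0\le n<r$ and $\sigma\ge1$, and put $w=(r^2-1)\sigma$. For each $g>\binom{w+1}2$ there are $S$, a smooth curve $C$, and $\chi$ with these invariants such that $h^{-1}(rC)$ has a bundle component of multiplicity $1+w$. Hence equality is attained in \eqref{eq:bound}.
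\end{theorem}

These examples also show that the exponent in the condition $\sigma^2\ge g-1$ is optimal (\Cref{rem:exponent}).

\subsection{Arbitrary fibers}
Let $D\subset S$ be any proper effective divisor and $\cF\in h^{-1}(D)$. By the structure theorem for modules over a discrete valuation ring, there are unique divisors
\[D_1\ge D_2\ge\dots\ge D_m>0,\qquad \textstyle\sum_iD_i=D,\]
such that $\cF\cong\bigoplus_i\cO_{D_i}$ at each generic point of $D$. The schematic support of $\cF$ is $D_1$.

\begin{definition}
The sequence $D_\bullet$ is the \emph{type} of $\cF$. We call $\cF$ \emph{locally split} if it is isomorphic to $\bigoplus_i\cO_{D_i}$ near every point. As in \cite{BF}, it is \emph{generically regular} if $m=1$, and \emph{irregular} otherwise. The type of a component is that of its general member.
\end{definition}

\begin{theorem}[=\Cref{thm:criterion} and \Cref{cor:linebundles}]
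A component of $h^{-1}(D)$ is reduced if and only if its general member $\cF$ is locally split and
\[H^1\big((\mathcal End(\cF)/\cO_{D_1})\otimes K_S\big)=0.\]
If $\Gamma^2>K_S\cdot\Gamma$ for every integral curve $\Gamma$ with $2\Gamma\le D$, this happens if and only if $\cF$ is a line bundle on $D$.
\end{theorem}

The zero-dimensional part of $\mathcal Ext^1(\cF,\cF)$ carries a symplectic form, even when $S$ does not. All of it contributes to the tangent space of the fiber, while the underlying variety of a component only moves in isotropic directions. This bounds the embedding dimension along the component from below. A count of equations then turns that bound into an exponential lower bound for irregular multiplicities.

\subsection{Earlier work}
Rank two multiplicities were found by Hitchin \cite{Hit19} for the Hitchin fibration and by Hellmann \cite{Hel} for the Mukai system of genus two. Hausel and Hitchin \cite{HH} computed the multiplicities of very stable components of the Hitchin fibration. For generically regular components they obtained products of binomial coefficients. \Cref{prop:greg} is their formula on an arbitrary surface. We derive it by passing to Hilbert schemes as in \cite{BF}, using Luan's description of the components \cite{Luan}.

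Tangent spaces and non-reducedness for moduli of sheaves on multiple curves have been studied by Chen and Kass \cite{CK}, Dr\'ezet \cite{Dre}, and Savarese and Viviani \cite{SV}. The dimension bound in \Cref{prop:dim} is due to Yuan \cite{Yuan} for multiples of an integral curve. We give a different proof, modeled on the isotropy arguments of Springer theory \cite{CG,Gin}. The parity in (T) is the one found by Hitchin for spinor-valued Higgs fields \cite{Hit24}.

We do not compute all irregular multiplicities, and we do not decide nowhere-reducedness for singular $C$ with $\sigma\le0$.

\section{Tangent spaces to the fibers}
\subsection{Duality and Riemann--Roch}
Fix a proper effective divisor $D$ and put $X=h^{-1}(D)$. Whenever projectivity is needed, we work on a smooth compactification of $S$. This section remains valid over any algebraically closed extension $k$ of $\CC$.

A sheaf $\cF\in X$ is pure and simple. Locally it is the cokernel of a square matrix $A$ whose determinant defines $D$. Let $D_\bullet$ be its type, and set
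\[\cE^i=\mathcal Ext^i_S(\cF,\cF),\qquad\cQ=\cE^0/\cO_{D_1}.\]
Let $\cT\subset\cE^1$ be the largest zero-dimensional subsheaf and $\tau$ its length. We have $\cE^2=0$ and an exact sequence
\begin{equation}\label{eq:ltg}
0\to H^1(\cE^0)\to\Ext^1(\cF,\cF)\to H^0(\cE^1)\to0.
\end{equation}

Let $\mathcal K$ be the sheaf of rational functions on $S$. For a coherent torsion sheaf $\cG$ with proper support, put
\[\cG^\dagger=\mathcal Hom(\cG,\mathcal K/\cO_S)=\mathcal Ext^1(\cG,\cO_S).\]
Then $\cG^{\dagger\dagger}$ is the quotient of $\cG$ by its largest zero-dimensional subsheaf \cite[Proposition 1.1.10]{HL}. Serre duality gives $h^0(\cG^\dagger)=h^1(\cG\otimes K_S)$. For pure one-dimensional $\cG$, it also gives $\chi(\cG^\dagger)=-\chi(\cG\otimes K_S)$.

The first-order variation of the Fitting support is a map of sheaves
\[\Tr:\cE^1\to\cO_S(D)/\cO_S\subset\mathcal K/\cO_S.\]
It sends the deformation $A+\varepsilon B$ to $\tr(A^{-1}B)$, and it induces $dh$ through \eqref{eq:ltg}.

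\begin{lemma}\label{lem:duality}
The pairing $(P,B)\mapsto\Tr(PB)$ identifies $\cE^1/\cT$ with $(\cE^0)^\dagger$, and $(\ker\Tr)/\cT$ with $\cQ^\dagger$.
\end{lemma}
\begin{proof}
Work locally, and let $\mathsf M$ be the algebra of matrices over $\cO_S$ of the size of $A$. Then
\[\cE^0=(\mathsf M\cap A\mathsf MA^{-1})/A\mathsf M,\qquad\cE^1=\mathsf M/(A\mathsf M+\mathsf MA).\]
The trace form gives $(\cE^1)^\dagger=(A^{-1}\mathsf M\cap\mathsf MA^{-1})/\mathsf M$. The map $\cE^0\to(\cE^1)^\dagger$ defined by our pairing is $P\mapsto A^{-1}P$, which is an isomorphism. Dualizing proves the first claim. Under this identification $\Tr$ is evaluation at $1\in\cE^0$, which proves the second.
\end{proof}

We attach two numbers to a type:
\[\delta=p_a(D)+\sum_i(i-1)K_S\cdot D_i,\qquad
\rho=\frac12\Big(D^2-D_1^2-\sum_{i\ge2}(2i-1)K_S\cdot D_i\Big).\]

\begin{proposition}\label{prop:tangent}
For every $\cF\in X$:
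\begin{enumerate}
\item $\dim T_\cF X=h^1(\cE^0)+\tau+h^1(\cQ\otimes K_S)$;
\item $h^1(\cE^0)+\tau/2=\delta$;
\item $\tau/2-\chi(\cQ\otimes K_S)=\rho$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:ltg}, the space $T_\cF X=\ker dh$ is an extension of $H^0(\ker\Tr)$ by $H^1(\cE^0)$. Since $H^1(\cT)=0$, \Cref{lem:duality} gives (1).

The support cycle of $\cE^0$ is $\Sigma=\sum_{i,j}\min(D_i,D_j)=\sum_i(2i-1)D_i$. By the lemma,
\[\chi(\cE^1)=\tau-\chi(\cE^0)-K_S\cdot\Sigma.\]
Riemann--Roch gives $\chi(\cE^0)-\chi(\cE^1)=-D^2$. Therefore
\[2\chi(\cE^0)=\tau-D^2-K_S\cdot\Sigma,\qquad2\chi(\cE^0\otimes K_S)=\tau-D^2+K_S\cdot\Sigma.\]
The first equality is (2), because $h^0(\cE^0)=1$. Subtracting $2\chi(\cO_{D_1}\otimes K_S)=K_S\cdot D_1-D_1^2$ from the second gives (3).
\end{proof}

\subsection{A local model}\label{ss:local}
Let $\cF\in X(k)$ and $p\in D(k)$. Choose rational functions $x,y$ on $S$, defined over $\CC$, which are \'etale coordinates near $p$ and such that $x$ is nonconstant on every component of $D$. Put
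\[x_0=x(p),\quad y_0=y(p),\quad u=x-x_0,\quad O=k[[u]],\quad\mathbb K=k((u)).\]
The completed stalk $\widehat\cF_p$ is a finite free $O$-module. Choose a basis, and let $\fg$ denote the matrix algebra of that size. Multiplication by $y$ is a matrix $\phi\in\fg(O)$, and the only eigenvalue of $\phi(0)$ is $y_0$. We may take $A=y-\phi$, which gives
\begin{equation}\label{eq:local}
\widehat\cE^1_p=\fg(O)/[\fg(O),\phi].
\end{equation}
The $O$-torsion submodule of this module is $\cT_p$.

Let $f_i\in O[y]$ be the Weierstrass polynomial of $D_i$ at $p$. Since $\cF$ is locally split away from finitely many points, the $f_i$ are the invariant factors of $\phi$ over $\mathbb K$.

\begin{lemma}\label{lem:split}
The sheaf $\cF$ is locally split if and only if $\tau=0$.
\end{lemma}
\begin{proof}
If $\cF$ is locally split, then $\cE^1$ is locally $\bigoplus_{i,j}\cO_{\min(D_i,D_j)}$, which is pure.

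Conversely, suppose $\cT_p=0$. Put $\mu_i=\deg f_i$, and let $\nu_1\ge\nu_2\ge\cdots$ be the sizes of the Jordan blocks of $\phi(0)$. As \eqref{eq:local} is free, the centralizers of $\phi$ over $\mathbb K$ and of $\phi(0)$ over $k$ have equal dimension. That is,
\begin{equation}\label{eq:cent}
\sum_i(2i-1)\mu_i=\sum_i(2i-1)\nu_i.
\end{equation}
The Fitting ideal $\operatorname{Fitt}_j(\widehat\cF_p)$ is contained in $(\prod_{i>j}f_i)$, as one checks at primes of height one. Reduction modulo $u$ gives $\sum_{i>j}\nu_i\ge\sum_{i>j}\mu_i$ for all $j\ge0$. By \eqref{eq:cent}, all these inequalities are equalities. So $\operatorname{Fitt}_j(\widehat\cF_p)=(\prod_{i>j}f_i)$, and all Fitting ideals of $\cF_p$ are principal.

A matrix over a local domain whose ideals of minors are principal has a Smith normal form. Indeed, some entry divides all the others, so one can clear its row and column and proceed by induction. Thus $\cF$ is split near $p$.
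\end{proof}

Give $\fg(\mathbb K)$ the pairing $\langle\xi,\eta\rangle=\operatorname{Res}\tr(\xi\eta)\,du$, and put
\[\Xi=\{\xi\in\fg(\mathbb K):[\xi,\phi]\in\fg(O)\}.\]
By \eqref{eq:local}, we have $\cT_p=[\Xi,\phi]/[\fg(O),\phi]$.

\begin{lemma}\label{lem:symp}
The formula $\omega([\xi,\phi],[\eta,\phi])=\langle\xi,[\eta,\phi]\rangle=\langle[\xi,\eta],\phi\rangle$ defines a symplectic form on the $k$-vector space $\cT_p$.
\end{lemma}
\begin{proof}
The formula is alternating on $\Xi$. Since $\fg(O)^\perp=\fg(O)$, we have $\Xi=[\fg(O),\phi]^\perp$. By the theory of elementary divisors, an $O$-submodule of $\fg(O)$ equals its double orthogonal. Hence $\eta\in\Xi$ pairs to zero with all of $\Xi$ exactly when $[\eta,\phi]\in[\fg(O),\phi]$.
\end{proof}

\section{Reduced components}
\subsection{Isotropy}
\begin{proposition}\label{prop:dim}
A component $Z$ of $X$ of type $D_\bullet$ has dimension at most $\delta$.
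\end{proposition}
\begin{proof}
Let $k$ be an algebraic closure of the function field of $Z$, and $\cF\in X(k)$ the geometric generic point. Its type is $D_\bullet$, by generic flatness applied to the restrictions of a family to the multiples of the components of $D$.

The $k$-vector space $\operatorname{Der}_\CC(k)$ has dimension $\dim Z$ and embeds in $\Ext^1(\cF,\cF)$ as the tangent space of $Z_{\rm red}$. A derivation $\partial$ acts on $\cO_S\otimes_\CC k$ through the second factor, and its image in $\cE^1$ is locally the class of $\partial A$. We claim that, at every $p\in D(k)$, these classes form an isotropic subspace of $\cT_p$. Granting this, \eqref{eq:ltg} and \Cref{prop:tangent}(2) give
\[\dim Z\le h^1(\cE^0)+\tau/2=\delta.\]

Use the notation of \Cref{ss:local}. The derivation $\partial$ extends continuously to the completed local ring, with $\partial x=\partial y=0$. On $\mathbb K$ it is the coefficientwise derivation minus $(\partial x_0)\,d/du$, so it commutes with taking residues.

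Since $D_i$ is defined over $\CC$, we have $\partial f_i\in(f_i)$. But $\partial f_i$ has smaller degree in $y$ than $f_i$, so $\partial f_i=0$. Let $\phi_0\in\fg(O)$ be the direct sum of the companion matrices of the $f_i$. Then $\partial\phi_0=0$, and $\phi=\gamma\phi_0\gamma^{-1}$ for an invertible matrix $\gamma$ over $\mathbb K$. It follows that
\[-\partial A=\partial\phi=[(\partial\gamma)\gamma^{-1},\phi],\]
whose class lies in $\cT_p$.

Put $\theta(\partial)=\langle\phi_0,\gamma^{-1}\partial\gamma\rangle$. For commuting derivations $\partial_1,\partial_2$, the Maurer--Cartan identity gives
\begin{equation}\label{eq:MC}
\omega(\partial_1\phi,\partial_2\phi)=\partial_2\theta(\partial_1)-\partial_1\theta(\partial_2).
\end{equation}
Write $\gamma=\gamma_1u^\Lambda\gamma_2$, with $\gamma_1,\gamma_2$ invertible over $O$ and $\Lambda$ a diagonal integer matrix. Put $\psi=\gamma_2\phi_0\gamma_2^{-1}$. Then
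\[\theta(\partial)=\langle\phi,(\partial\gamma_1)\gamma_1^{-1}\rangle+\langle\psi,\Lambda u^{-1}\partial u\rangle+\langle\phi_0,\gamma_2^{-1}\partial\gamma_2\rangle=-\tr(\psi(0)\Lambda)\,\partial x_0,\]
because the two outer terms are residues of regular series.

The matrix $u^\Lambda\psi u^{-\Lambda}=\gamma_1^{-1}\phi\gamma_1$ has entries in $O$. So $\psi(0)$ is block triangular with respect to the eigenspaces of $\Lambda$. Its only eigenvalue is $y_0$, whence
\[\theta(\partial)=-\tr(\Lambda)\,y_0\,\partial x_0.\]
As $p$ lies on $D$, the elements $x_0,y_0$ are algebraically dependent over $\CC$. Therefore $dx_0\wedge dy_0=0$, and \eqref{eq:MC} vanishes. Since $\operatorname{Der}_\CC(k)$ has a basis of commuting derivations, the claim follows.
\end{proof}

\subsection{The criterion}
For a component $Z$ of $X$, let $e(Z)$ be the embedding dimension of the Artinian ring $\cO_{X,Z}$. In characteristic zero, the conormal sequence gives $e(Z)=\dim T_\cF X-\dim Z$ for general $\cF\in Z$.

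\begin{theorem}\label{thm:criterion}
Let $\cF$ be a general member of a component $Z$ of $h^{-1}(D)$. Then
\begin{equation}\label{eq:embdim}
e(Z)\ge\tau/2+h^1(\cQ\otimes K_S)\ge\rho.
\end{equation}
Moreover, $Z$ is reduced if and only if $\cF$ is locally split and $H^1(\cQ\otimes K_S)=0$.
\end{theorem}
\begin{proof}
The inequalities follow from \Cref{prop:tangent,prop:dim}. If $Z$ is reduced, then $e(Z)=0$. So $\tau=h^1(\cQ\otimes K_S)=0$, and \Cref{lem:split} applies.

Conversely, the two conditions give $T_\cF X=H^1(\cE^0)$. Locally trivial deformations of $\cF$ have constant Fitting support and tangent space $H^1(\cE^0)$. They are unobstructed because $H^2(\cE^0)=0$. Thus $\widehat\cO_{X,\cF}$ surjects onto a power series ring in $\dim T_\cF X$ variables, and $X$ is smooth at $\cF$.
\end{proof}

\begin{corollary}\label{cor:linebundles}
Suppose $\Gamma^2>K_S\cdot\Gamma$ for every integral curve $\Gamma$ with $2\Gamma\le D$. Then a component of $h^{-1}(D)$ is reduced if and only if its general member is a line bundle on $D$.
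\end{corollary}
\begin{proof}
The locally split sheaves with $m=1$ are the line bundles, and they have $\cQ=0$. It remains to show that $H^1(\cQ\otimes K_S)\neq0$ for locally split $\cF$ with $m\ge2$.

Choose an integral curve $\Gamma\le D_m$. Then $2\Gamma\le D$, and $V=\cF|_\Gamma$ is a vector bundle of rank $m$. Let $V_j\subset V$ be the saturation of the image of the subsheaf of $\cF$ killed by $\mathcal I_\Gamma^j$. In a local splitting, $V_j$ is the sum of the summands for which $\Gamma$ has multiplicity at most $j$ in $D_i$. So the $V_j$ are subbundles preserved by $\cE^0$, and we obtain a map
\[\cQ\to\cG:=\Big(\bigoplus_j\mathcal End(V_j/V_{j-1})\Big)\Big/\cO_\Gamma\]
that is surjective at the generic point of $\Gamma$. The bundle $\cG$ has degree zero and positive rank. Hence
\[\chi(\cG\otimes K_S)=\tfrac12\operatorname{rk}(\cG)\,(K_S\cdot\Gamma-\Gamma^2)<0.\]
Thus $H^1(\cG\otimes K_S)$ is a nonzero quotient of $H^1(\cQ\otimes K_S)$.
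\end{proof}

\section{Nowhere-reducedness of the global nilpotent cone}
\subsection{Sheaves on a multiple curve}
Let $C$ be an integral projective curve of arithmetic genus $g\ge2$, and $D=rC$. Put
\[\ell=C^2=g-1+\sigma,\qquad\kappa=K_S\cdot C=g-1-\sigma.\]
A type is now a partition $\lambda$ of $r$, with $D_i=\lambda_iC$. Define
\[b=\sum_{i\ge2}(2i-1)\lambda_i,\qquad t=\tfrac12(r^2-\lambda_1^2-b).\]
Then
\begin{equation}\label{eq:rho}
\rho=\sigma b+\ell t.
\end{equation}

\begin{lemma}\label{lem:partition}
If $\lambda=(r)$ or $\lambda=(1^r)$, then $t=0$. Otherwise $t\ge r-2\ge1$.
\end{lemma}
\begin{proof}
Expanding $r^2=(\sum\lambda_i)^2$ gives
\[2t=\sum_{i\ge2}\lambda_i\Big(\lambda_i-1+2\sum_{j<i}(\lambda_j-1)\Big)\ge2(\lambda_1-1)(r-\lambda_1).\]
The sum vanishes for the two extreme partitions. For all others, $2\le\lambda_1\le r-1$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $L$ be a line bundle on $rC$. Let $\cF\supset L$ be a pure sheaf with $\cF/L\cong\CC[y]/(y^a)$, where $0\le a<r$ and $y$ is a local equation of $C$ at a smooth point. If $\ell\ge2$, or if $\ell\ge1$ and $a=0$, then $\cF$ is stable.
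\end{lemma}
\begin{proof}
The nonzero proper saturated subsheaves of $\cF$ are the subsheaves $\cF_j$ killed by $\mathcal I_C^j$, for $0<j<r$. We have $L\cap\cF_j=L(-(r-j)C)|_{jC}$, and this has colength at most $\min(j,a)$ in $\cF_j$. Therefore
\[\frac{\chi(\cF_j)}j-\frac{\chi(\cF)}r\le\Big(\frac{\min(j,a)}j-\frac ar\Big)-\frac{(r-j)\ell}2.\]
The term in parentheses is at most $(r-j)/r$, and is zero if $a=0$. So the right side is negative.
\end{proof}

A line bundle $L$ on $rC$ has $\chi(L)=r(\deg L|_C+1-g)-\binom r2\ell$, and $\deg L|_C$ can be any integer. Consequently, when $\ell\ge1$, the fiber $h^{-1}(rC)$ contains a line bundle on $rC$ if and only if $n=0$.

\subsection{Higgs fields on a general bundle}
For the rest of this section $C$ is smooth. A bundle $E$ on $C$, regarded as a sheaf on $S$, is locally split with $\cQ\cong\End_0E$, the bundle of traceless endomorphisms. Adjunction and Serre duality give
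\begin{equation}\label{eq:bundle}
H^1(\cQ\otimes K_S)^*=H^0(C,\End_0E\otimes N).
\end{equation}
For a theta characteristic, the following statement appears in \cite[\S\S3--4]{Hit24}, where it is argued using smooth spectral curves. We include a proof for all $N$ which makes no assumption on the spectral curve.

\begin{lemma}\label{lem:vanishing}
Let $N$ be a line bundle of degree at most $g-1$, and $E$ a general stable bundle of rank $r$ and Euler characteristic $\chi$. Then $q=h^0(\End_0E\otimes N)$ equals $1$ if \textup{(T)} holds, and $0$ otherwise.
\end{lemma}
\begin{proof}
If $\deg N<g-1$, adding a general effective divisor embeds $N$ in a line bundle of degree $g-1$ that is not a theta characteristic. So assume $\deg N=g-1$.

Suppose $q>0$. Take $\pi:S=\Tot_N\to C$, and identify sheaves on $S$ with Higgs bundles \cite{BNR}. Let $U$ be the open subset of the moduli space of stable bundles where $h^0(\End_0E\otimes N)=q$. By cohomology and base change, the open subscheme $M^\circ\subset M$ of pairs $(E,\phi)$ with $E\in U$ is a vector bundle over $U$. In particular it is smooth, of dimension
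\begin{equation}\label{eq:dimM}
r^2(g-1)+1+h^0(N)+q.
\end{equation}
Apply generic smoothness to $h$ on the nonempty open subset of $M^\circ$ where $\phi$ is not scalar, taking the closure of its image as target. We obtain a fiber $h^{-1}(D)$ with a reduced component whose general member $\cF$ lies in this open subset. By \Cref{thm:criterion}, $\cF$ is locally split and $\rho\le0$.

Let $\lambda_i$ be the degree of $D_i$ over $C$. Then $\cO_S(D_i)\cong\pi^*N^{\lambda_i}$, so \eqref{eq:rho} holds with $\sigma=0$ and $\ell=g-1$. By \Cref{lem:partition}, $\lambda$ is $(r)$ or $(1^r)$. The second case would make $\phi$ scalar. Hence $\cF$ is a line bundle on $D$.

Now $K_S=\pi^*(K_C\otimes N^{-1})$ and $\pi_*\cO_D=\bigoplus_{i=0}^{r-1}N^{-i}$. Therefore
\begin{align*}
\dim\Ext^1(\cF,\cF)&=D^2+1+h^0(K_S|_D)\\
&=r^2(g-1)+1+h^0(N)+h^0(K_C\otimes N^{-2}).
\end{align*}
Comparison with \eqref{eq:dimM} gives $q=h^0(K_C\otimes N^{-2})$. Thus $q\le1$ always, and $q=0$ unless $N$ is a theta characteristic.

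For a theta characteristic, the trace form makes the parity of $h^0(\End_0E\otimes N)$ constant in connected families \cite{Mum}. As in \cite{Hit24}, we evaluate it on $E=\cO_C^{r-1}\oplus L$ with $\deg L=\chi+r(g-1)$. Here $\End_0E=\cO_C^{(r-1)^2}\oplus(L\oplus L^{-1})^{r-1}$, and Riemann--Roch gives
\[q\equiv(r-1)(h^0(N)+\deg L)\pmod2.\]
This is odd exactly when $r$ is even and $\chi+h^0(N)$ is odd.
\end{proof}

\begin{proof}[Proof of \Cref{intro:main}]
Suppose that neither (P) nor (T) holds. By \eqref{eq:bundle}, \Cref{lem:vanishing} and \Cref{prop:tangent}(1), the tangent space of $h^{-1}(rC)$ at a general stable bundle $E$ is $H^1(C,\End E)$. So the moduli space of stable bundles is a reduced component.

Suppose that (P) or (T) holds. Then $\sigma\ge0$ and $\ell\ge1$. If $n=0$, stable line bundles on $rC$ exist. They form an open subset of the fiber, and so give a reduced component by \Cref{thm:criterion}.

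Finally, let $n\ne0$, so that the fiber contains no line bundle on $rC$. Under (P), there is no reduced component by \Cref{cor:linebundles}. Under (T), the general member of a reduced component would be locally split with $\rho=\ell t\le0$, hence of type $(r)$ or $(1^r)$. In the first case it would be a line bundle. In the second it would be a general stable bundle on $C$ for which \eqref{eq:bundle} vanishes, contradicting \Cref{lem:vanishing}.
\end{proof}

\section{Multiplicities}
In this section $C$ is integral, $\sigma\ge1$, $D=rC$ and $X=h^{-1}(D)$. Note that $\ell\ge g\ge2$.

\subsection{Generically regular components}
Twisting by a high power of the polarization changes neither $X$ nor $n$. So we may assume that all sheaves in $X$ are globally generated with vanishing $H^1$. Put $\nu=\chi-\chi(\cO_D)$, so that $\nu\equiv n\pmod r$.

By \cite[Propositions B.5 and B.8]{PT}, $\Hilb^\nu_D$ is the moduli scheme of pure sheaves with support $D$ and Euler characteristic $\chi$, equipped with a section with finite cokernel. A subscheme $Y$ corresponds to $\mathcal Hom_D(\mathcal I_Y,\cO_D)$. Let $\mathring{\Hilb}{}^\nu_D$ be the open subset where this sheaf is stable. As in \cite[\S4.1]{BF}, the forgetful map
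\[\mathring{\Hilb}{}^\nu_D\to X\]
is, \'etale locally on $X$, the projection from an open subset of a projective bundle. Its image is the generically regular locus. It therefore matches the components of its source with the generically regular components of $X$, preserving multiplicities.

\begin{proposition}\label{prop:greg}
The components of $\Hilb^\nu_D$ are indexed by partitions $\nu=m_1+\dots+m_s$ with all $m_i\le r$. Their multiplicities are $\prod_i\binom r{m_i}$.
\end{proposition}
\begin{proof}
We recall the argument of \cite{Luan} for the first statement. The scheme $\Hilb^\nu_D$ is locally cut out by $\nu$ equations in the smooth $2\nu$-dimensional scheme $\Hilb_S^\nu$, so its components have dimension at least $\nu$. The punctual Hilbert scheme of length $a$ on $S$ is irreducible of dimension $a-1$, with curvilinear general member \cite{Bri}. Hence the subschemes of $S$ with lengths $m_1,\dots,m_s$ at $s$ varying smooth points of $C$ form an irreducible family of dimension $\nu$. Those meeting the singular locus of $C$ form families of smaller dimension. A general member of the former family is curvilinear and transverse to $C$, and lies in $rC$ exactly when all $m_i\le r$.

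Near such a subscheme, $\Hilb^\nu_D$ is analytically a product over its points. So consider the ideal $(x,y^a)$ on the curve $y^r=0$. A chart of the Hilbert scheme of the plane around it consists of the ideals $(x-Q(y),P(y))$, with $P$ monic of degree $a$ and $\deg Q<a$. The curve imposes the condition $P\mid y^r$. This defines the product of $\mathbb A^a$ with the fiber over $y^r$ of the multiplication map of monic polynomials
\[\mathbb A^a\times\mathbb A^{r-a}\to\mathbb A^r.\]
That map is finite and flat of degree $\binom ra$, and this fiber has only one point.
\end{proof}

\begin{corollary}\label{cor:greg}
Exactly one generically regular component of $X$ has multiplicity $\binom rn$. All the others have larger multiplicity.
\end{corollary}
\begin{proof}
For $a,a'>0$ with $a+a'\le r$, we have
\[\binom ra\binom r{a'}>\binom ra\binom{r-a}{a'}\ge\binom r{a+a'}.\]
Passing to complements gives $\binom ra\binom r{a'}>\binom r{a+a'-r}$ when $a,a'<r<a+a'$. By induction, $\prod_i\binom r{m_i}\ge\binom rn$, with equality only for the partition $(r,\dots,r,n)$.

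In a general subscheme of this type, the parts of length $r$ form a Cartier divisor $\Delta$ on $D$. The associated sheaf contains $\cO_D(\Delta)$ with quotient $\CC[y]/(y^n)$. It is stable by \Cref{lem:stable}, so this component occurs in $X$.
\end{proof}

\subsection{Artinian rings with few relations}
The fiber need not be a local complete intersection. We bound its excess of equations, and then use a count in the spirit of Golod and Shafarevich \cite{GS}.

\begin{lemma}\label{lem:length}
Let $(R,\fm)$ be a regular local ring of dimension $e\ge1$, and $I\subset\fm^2$ an $\fm$-primary ideal generated by $e+c$ elements. Then $c\ge0$ and
\[\log\len(R/I)\ge\frac{e^2}{2(e+2c)}.\]
\end{lemma}
\begin{proof}
Krull's height theorem gives $c\ge0$. Put $\mu=\len(R/I)$. The $R/I$-module $I^j/I^{j+1}$ is generated by the monomials of degree $j$ in $e+c$ elements. Also $I^{j+1}\subset\fm^{2j+2}$. For real $0\le s<1$, we obtain
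\begin{align*}
\frac1{(1-s)^{e+1}}&=\sum_{i\ge0}\len(R/\fm^{i+1})s^i\\
&\le(1+s)\sum_{j\ge0}\len(R/I^{j+1})s^{2j}\le\frac{(1+s)\mu}{(1-s^2)^{e+c+1}}.
\end{align*}
Hence $\mu\ge(1+s)^{e+c}(1-s)^c$. Take $s=e/(e+2c)$, passing to the limit if $c=0$. Then
\[\log\mu\ge\frac{e+2c}2\big((1+s)\log(1+s)+(1-s)\log(1-s)\big)\ge\frac{e+2c}2s^2.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:equations}
Let $Z$ be a component of $X$, and put $c=\dim Z-p_a(D)+h^0(K_S|_D)$. Then $\mult(Z)=\len(R/I)$ for a regular local ring $(R,\fm)$ of dimension $e(Z)$ and an ideal $I\subset\fm^2$ generated by $e(Z)+c$ elements.
\end{lemma}
\begin{proof}
Take $\cF\in Z$ general. The ring $\widehat\cO_{M,\cF}$ is the quotient of a power series ring $P$ in $\dim\Ext^1(\cF,\cF)$ variables by $\dim\Ext^2(\cF,\cF)$ equations \cite[\S2.A and \S4.5]{HL}. The maximal ideal of $|\beta|$ at $D$ has $h^0(\cO_D(D))$ generators. So $\widehat\cO_{X,\cF}=P/J$, where the number of variables minus the number of equations is
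\[1+D^2-h^0(\cO_D(D))=p_a(D)-h^0(K_S|_D).\]
Here we used Riemann--Roch and Serre duality on $D$.

The radical $\mathfrak p$ of $J$ is prime, because $X_{\rm red}$ is smooth at $\cF$. The ring $(P/J)_{\mathfrak p}$ is flat over $\cO_{X,Z}$, and its maximal ideal is generated by that of $\cO_{X,Z}$. So the two rings have the same length and embedding dimension. The ideal $J_{\mathfrak p}$ is generated by $\dim P_{\mathfrak p}+c$ elements. Dividing successively by generators that lie outside the square of the maximal ideal gives $R$ and $I$.
\end{proof}

\subsection{Irregular components}
\begin{proof}[Proof of \Cref{intro:mult}]
By \Cref{cor:greg}, it remains to consider an irregular component $Z$, of type $\lambda\ne(r)$. Then $b\ge3$. By \eqref{eq:embdim} and \eqref{eq:rho},
\begin{equation}\label{eq:linear}
\mult(Z)\ge1+e(Z)\ge1+\sigma b+\ell t.
\end{equation}

We next bound the number $c$ of \Cref{lem:equations}. The sheaf $K_S|_D$ is filtered by line bundles on $C$ of degrees $\kappa-j\ell$, for $0\le j<r$. Since $\kappa<\ell$, \Cref{prop:dim} gives
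\[0\le c\le\kappa\sum_i(i-1)\lambda_i+h^0(K_S|_C).\]
This is impossible if $\kappa<0$. So $0\le\kappa\le g-2$. Clifford's inequality, which holds for line bundles on integral Gorenstein curves, gives $2h^0(K_S|_C)\le\kappa+2$. As $2\sum_i(i-1)\lambda_i\le b-1$, we get $2c\le\kappa b+2$.

The function $e^2/(e+2c)$ increases with $e$ and decreases with $c$. Using $\sigma+\kappa=g-1$, \Cref{lem:length,lem:equations} yield
\begin{equation}\label{eq:exp}
\log\mult(Z)\ge\frac{(\sigma b+\ell t)^2}{2\big((g-1)b+\ell t+2\big)}.
\end{equation}

Suppose $\lambda\ne(1^r)$, so that $r\ge3$. Since $\sigma b\ge2$, the denominator in \eqref{eq:exp} is at most $2\ell(b+t)$. The numerator is at least
\[\big((b+t)+(\ell-1)t\big)^2\ge4(\ell-1)t(b+t)\ge2\ell t(b+t).\]
Thus $\log\mult(Z)\ge t\ge r-2$ by \Cref{lem:partition}. For $r\ge4$, we have $\exp(r-2)>6\cdot2^{r-4}\ge\binom rn$. For $r=3$, \eqref{eq:linear} gives $\mult(Z)\ge6>\binom3n$. This proves (1).

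Suppose $\lambda=(1^r)$, so that $b=r^2-1$ and $t=0$. The first claim of (2) is \eqref{eq:linear}. If $\sigma^2\ge g-1$, then \eqref{eq:exp} gives
\[\log\mult(Z)\ge\frac{b^2}{2(b+2)}\ge\frac{3b}{10}\ge\frac9{10}(r-1).\]
Hence $\mult(Z)>2^{r-1}\ge\binom rn$.
\end{proof}

\begin{remark}
The proof shows that there is no irregular component when $K_S\cdot C<0$. In that case \Cref{prop:greg} accounts for every multiplicity.
\end{remark}

\section{Optimality of the bound}
\subsection{A nodal degeneration}
Fix $r\ge2$ and $\sigma\ge1$, and put $w=(r^2-1)\sigma$.

\begin{proposition}\label{prop:example}
For every $d\in\mathbb Z$ and $g>\binom{w+1}2$, there are a smooth curve $C$ of genus $g$ and a line bundle $N$ of degree $g-1+\sigma$ such that a general stable bundle $E$ of rank $r$ and degree $d$ satisfies:
\begin{enumerate}
\item $H^1(\End_0E\otimes N)=0$;
\item the map $\Sym^2H^0(\End_0E\otimes N)\to H^0(N^{\otimes2})$, $\phi\cdot\psi\mapsto\tr(\phi\psi)$, is injective.
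\end{enumerate}
\end{proposition}
\begin{proof}
On an elliptic curve $C_0$, choose a semistable bundle $E_0$ of rank $r$ and degree $d$, and a line bundle $N_0$ of degree $\sigma$. The bundle $\End_0E_0\otimes N_0$ is semistable of positive slope. So it has no $H^1$, and its space of sections $W$ has dimension $w$.

Attach $g-1$ disjoint copies of $\mathbb P^1$ to $C_0$, each joining two points. Extend $N_0$ by $\cO(1)$ on each copy. Extend $E_0$ by a trivial bundle; for the copy joining $p$ to $q$, this amounts to choosing an isomorphism $\gamma:E_{0,q}\to E_{0,p}$. We obtain a nodal curve of arithmetic genus $g$ with bundles $N$ and $E$ of the required degrees. Since $\cO_{\mathbb P^1}(-1)$ has no cohomology, (1) holds and $H^0(\End_0E\otimes N)=W$. Similarly $H^1(N^{\otimes2})=0$.

Trivialize $N_0$ at $p$ and $q$. In suitable coordinates on the copy joining them, $\phi\in W$ extends as $z_0\phi(p)+z_1\gamma\phi(q)\gamma^{-1}$. So the coefficient of $z_0z_1$ in the map of (2) is, up to a nonzero factor, the restriction to $\Sym^2W\subset W\otimes W$ of
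\[f_{p,q,\gamma}:\phi\otimes\psi\mapsto\tr\big(\phi(p)\,\gamma\psi(q)\gamma^{-1}\big).\]

A nonzero $v\in W\otimes W$ is a nonzero section of a bundle on $C_0\times C_0$, so $v(p,q)\ne0$ for general $(p,q)$. The adjoint representation $\mathfrak{sl}_r$ is irreducible. By Burnside's theorem, the conjugations by $\gamma$ therefore span all linear maps $\mathfrak{sl}(E_{0,q})\to\mathfrak{sl}(E_{0,p})$. Hence $f_{p,q,\gamma}(v)\ne0$ for some $\gamma$. We can thus choose the triples $(p,q,\gamma)$ successively so that each lowers the dimension of the common kernel in $\Sym^2W$, until it is zero. As $g-1\ge\dim\Sym^2W$, this achieves (2).

Now smooth the nodal curve. Vector bundles on curves are unobstructed, so $E$ and $N$ extend to the smoothing after an \'etale base change. By cohomology and base change, (1) and (2) hold on a nearby smooth fiber $C$. They are open conditions on the irreducible stack of bundles of rank $r$ and degree $d$ on $C$, so they hold for a general stable bundle.
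\end{proof}

\subsection{The bundle component}
\begin{proof}[Proof of \Cref{intro:sharp}]
Choose $d\equiv n-\binom r2(g-1+\sigma)\pmod r$ and put $\chi=d+r(1-g)$. Take $(C,N)$ from \Cref{prop:example}, and let $S=\Tot_N$.

Let $U$ be the open set of stable bundles satisfying (1) and (2). The traceless Higgs bundles $(E,\phi)$ with $E\in U$ form a vector bundle of rank $w$ over $U$. Inside it, the global nilpotent cone is defined by $\tr(\phi^i)=0$ for $2\le i\le r$.

Let $\mathcal J$ be the ideal of the zero-section. By (2), the components of $\tr(\phi^2)$ generate $\mathcal J^2$, and the other equations lie in $\mathcal J^3$. So this open part of the cone is the first infinitesimal neighborhood of $U$, which has multiplicity $1+w$. Together with \Cref{intro:mult}(1), this gives equality in \eqref{eq:bound} for some component.
\end{proof}

\begin{remark}\label{rem:exponent}
For $(r,n,\sigma)=(9,4,1)$, these examples have least multiplicity $81<126=\binom94$. For large $\sigma$, we can choose $r=O(\log\sigma)$ and $n=\lfloor r/2\rfloor$ with $1+w<\binom rn$, and then $g=O(\sigma^2\log^4\sigma)$. So the hypothesis $\sigma^2\ge g-1$ in \Cref{intro:mult}(2) cannot be weakened to $\sigma^\alpha\ge g-1$ for any $\alpha>2$.
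\end{remark}

\end{document}
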